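# 1-form symmetries of 5d SCFTs from brane-webs with 7-branes, and their anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the 1-form symmetry and its cubic 't Hooft anomaly for 5d SCFTs defined by 5-brane webs with 7-branes and a smooth connected Seiberg–Witten curve. Bhardwaj and Schäfer-Nameki conjectured that the symmetry is found by filling in the white dots of the generalized toric polygon. We show that this rule gives in general only a subgroup, whose index can be arbitrarily large. The rule becomes exact once one removes the 7-branes that Hanany–Witten moves can detach from the web, and these are found by a finite lattice computation. We then show that the anomaly is a sum of independent contributions from the external legs, each given in terms of a Dedekind sum. The formula requires no resolution, quiver or prepotential.

## 1 Introduction

The 1-form symmetry [1] of a 5d superconformal field theory (SCFT) measures which line defects cannot be screened by dynamical particles. For M-theory on a Calabi–Yau threefold it is computed from the intersections of compact curves with compact surfaces [2,3]. In the toric case the answer depends only on the external legs of the dual 5-brane web. A much larger class of theories comes from webs whose 5-branes end on 7-branes, or dually from generalized toric polygons (GTPs) with black and white dots [4].

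Such a web is specified by primitive charges $v_i\in\mathbb Z^2$ and multiplicities $n_i$, with $\sum_i n_iv_i=0$. Bhardwaj and Schäfer-Nameki [5] conjectured that its 1-form symmetry $\mathcal O$ is that of the toric polygon in which all dots are black. This group is
$$\mathbb Z_{N_0},\qquad N_0=\gcd_{i,j}\det(v_i,v_j).\tag{1.1}$$
They supported the conjecture with examples and a string junction picture. A more detailed screening argument for the same rule, with an extension to orientifolds, was given in [6]. The threefold dual to a GTP was constructed in [7], and [8] gives an algorithm for its triple intersection numbers.

The cubic anomaly of $\mathcal O$ was found for pure gauge theories in [9]. It was expressed through intersection numbers in [10], which also studies it for particular webs. It has since been obtained from $\eta$-invariants [11], quivers [12] and blow-up equations [13]. These works give closed expressions for orbifolds and for particular families. To our knowledge no closed formula is known for a general web, even a toric one.

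This paper contains two results. The first settles the conjecture. We show that
$$\mathcal O=\mathbb Z_N,\tag{1.2}$$
where $N$ is the gcd in (1.1) computed after all detachable 7-branes have been removed. The integer $N_0$ always divides $N$, but it can be any divisor, so the conjecture is false in general. It is true whenever all 7-branes can be pulled into bounded faces, which is the class of GTPs considered in [8].

The second result is the anomaly. Write the remaining charges in an $SL(2,\mathbb Z)$ frame in which $v_i=(Na_i,b_i)$. Then the coefficient of the $B^3$ anomaly is
$$\xi=\sum_{i:\,a_i\neq0}n_i\left[\,|a_i|\,s(b_i,N|a_i|)+\frac{(a_i^2-1)\,\bar b_i}{6N}+\frac{a_i|a_i|}{4}\right]\pmod 1.\tag{1.3}$$
Here $s$ is the Dedekind sum and $\bar b_i$ is an inverse of $b_i$ modulo $N|a_i|$.

The derivations take the standard brane dualities as input, and we list these where they are used. We do not treat orientifolds, disconnected Seiberg–Witten curves, or mixed anomalies with flavor symmetries.

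In section 2 we derive (1.2) and give counterexamples to (1.1). In section 3 we derive (1.3) and compare it with known cases.

## 2 1-form symmetry of 5d SCFTs from brane-webs

### 2.1 Webs and detachable 7-branes

Each label $i$ denotes either a 7-brane on which $n_i\ge0$ 5-branes end, or a single semi-infinite 5-brane, for which $n_i=1$. After an $SL(2,\mathbb Z)$ rotation, the $n_iv_i$ are the steps of a counterclockwise walk around the GTP.

A Hanany–Witten (HW) move pulls a 7-brane of charge $v$ through the web. It replaces $v$ by $-v$ and shifts the charges on one side by multiples of $v$. The new multiplicity is the width of the polygon transverse to $v$, minus the old multiplicity. The move changes neither the SCFT nor the lattice spanned by the charges. A 7-brane with $n_i=0$ can be sent to infinity without changing the SCFT, and this can change the lattice.

To find such 7-branes we use the dictionary of [7]. The polygon defines a smooth toric surface with a line bundle $\bar L$. Blow up one boundary point for each 7-brane, on the component dual to its side of the polygon. This gives a surface $Y$ with exceptional curves $E_i$, an anticanonical cycle $D$, and the line bundle
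$$L=\bar L-\sum_i n_iE_i .\tag{2.1}$$
The Seiberg–Witten curve of the theory on a circle is a curve $C\in|L|$. The masses $\lambda_i\in\mathbb C^*$ are the positions on $D$ of the blown-up points and of $C\cap D$. With a suitable choice of coordinates they obey the single relation $\prod_i\lambda_i^{n_i}=1$.

We assume throughout that for very general masses the curve $C$ is smooth and connected, of genus $r\geq1$. It meets $D$ transversally, at one smooth point for each semi-infinite 5-brane. We also take $L^2>0$. Since $L^2=2r-2+L\cdot D$, this only asks that a rank-one web has at least one semi-infinite 5-brane. It follows that $L$ is nef and big.

A curve disjoint from $D$, with intersection numbers $m_i$ with the $E_i$, forces the relation $\prod\lambda_i^{m_i}=1$. For very general masses we therefore have the following property.

> **(G)** A curve disjoint from $D$ exists only if there are no semi-infinite 5-branes, and its class is then proportional to $L$.

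Call an irreducible curve *null* if it has zero intersection with $L$. By the Hodge index theorem the null curves are linearly independent and span a negative definite lattice $\mathcal N\subset{\rm Pic}\,Y$. By adjunction, a null curve not contained in $D$ is either a $(-2)$-curve disjoint from $D$ or a $(-1)$-curve meeting $D$ once. Property (G) excludes the first case. Negative definiteness implies that the null $(-1)$-curves not contained in $D$ are pairwise disjoint.

Contract all of these $(-1)$-curves. The resulting pair, like any rational surface with an anticanonical cycle, has a *toric model* [14, Prop. 1.3]. This means that, after blowing up nodes of the cycle, it is a toric surface blown up at smooth boundary points. A toric model defines a web with charges $v_i'$, which we call a *reduced form* of the original web.

Restoring the contracted curves gives a second toric model of $(Y,D)$, in which they are 7-branes of multiplicity zero. Any two toric models are related by toric blow-ups and elementary transformations [15, Prop. 3.27], and the latter are the HW moves [7]. Thus the original web is HW equivalent to its reduced form together with some unattached 7-branes. The reduced form defines the same SCFT, and none of its 7-branes can be detached, because a detached 7-brane would give a null curve not contained in the boundary.

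We can now state the result of this section:
$$\boxed{\ \mathcal O\cong{\rm Tors}\big({\rm Pic}\,Y/\mathcal N\big)\cong\mathbb Z_N,\qquad N=\gcd_{i,j}\det(v'_i,v'_j).\ }\tag{2.2}$$

Let us first check that the two expressions agree. Let $Y^\circ$ be the complement in $Y$ of all null curves. As $Y$ is simply connected, $H_1(Y^\circ)$ is the cokernel of the map that sends a 2-cycle to its intersection numbers with the null curves. By unimodularity its dual is ${\rm Tors}({\rm Pic}\,Y/\mathcal N)$.

Up to finitely many points, $Y^\circ$ is also the torus $(\mathbb C^*)^2$ of the reduced form with some divisors added. There is one divisor for each 7-brane and one for each direction of semi-infinite 5-branes. The loops around these divisors are the $v_i'$, up to the rotation chosen above. Hence
$$H_1(Y^\circ)=\mathbb Z^2/\langle v'_i\rangle=\mathbb Z_N .\tag{2.3}$$
The quotient is cyclic because $v_1'$ is primitive. Since dropping 7-branes can only shrink the lattice of charges, $N_0$ divides $N$.

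No sequence of HW moves has to be found in order to use (2.2). The lattice $\mathcal N$ is generated by the null components of $D$ together with all classes $x$ such that
$$x\cdot L=0,\qquad x^2=-1.\tag{2.4}$$
These are finite in number, since $L^\perp$ is negative definite, and they include all null curves not contained in $D$.

Conversely, let $x$ satisfy (2.4). Then $x\cdot D$ is odd, and we may choose the sign of $x$ so that it is positive. Riemann–Roch gives $\chi(x)\ge1$, so either $x$ or $-D-x$ is effective. In the first case $x\in\mathcal N$, because $L$ is nef. In the second case nefness forces $L\cdot D=0$, so both $D$ and $-D-x$ lie in $\mathcal N$, and again $x\in\mathcal N$.

### 2.2 1-form symmetry from the Seiberg–Witten curve

On a circle the theory is described by an M5-brane on $C$ inside $U=Y\setminus D$. Let $\Lambda\subset H_1(C,\mathbb Z)$ be the lattice of electromagnetic charges of dynamical particles. We use three standard facts.

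1. Particles are M2-branes in $U$ that end on $C$. Their charge is the class of their boundary, and the Dirac pairing is the intersection form [16].
2. A cycle that vanishes at an isolated singularity of the curve, somewhere on the Coulomb branch, lies in $\Lambda$.
3. The defect group $\Lambda^*/\Lambda$ of lines in the 4d theory is $\mathcal O\oplus\mathcal O^\vee$ [3,17].

The relation between vanishing cycles and 1-form symmetry has been studied for rank one in [18].

Let $V\subset\Lambda$ be the span of the vanishing cycles in item 2. For the reduced form we have $U\subset Y^\circ$, so item 1 gives
$$V\subset\Lambda\subset\ker\big(H_1(C)\to H_1(Y^\circ)\big).\tag{2.5}$$
We will show that the inclusion $C\subset Y^\circ$ induces an isomorphism
$$H_1(C)/V\cong H_1(Y^\circ).\tag{2.6}$$
This forces equality in (2.5), so that $H_1(C)/\Lambda=\mathbb Z_N$. In a suitable symplectic basis of $H_1(C)$, the lattice $\Lambda$ is then obtained by multiplying one basis vector by $N$. Hence $\Lambda^*/\Lambda=\mathbb Z_N\oplus\mathbb Z_N$, and item 3 gives (2.2).

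To prove (2.6), let $\psi_0$ and $\psi_D$ be sections defining $C$ and $D$. The Coulomb branch consists of the curves with the same masses as $C$:
$$\mathcal B=\psi_0+\psi_D\,H^0(Y,L-D).$$
Let $\mathcal I=\{(p,\psi)\in Y\times\mathcal B:\psi(p)=0\}$ be the total space of this family. As in classical Lefschetz theory, we compute $H_1(\mathcal I)$ from its two projections.

**Projection to $Y$.** We have $L-D=K_Y+L$ and $H^0(K_Y)=H^1(K_Y)=0$. Restriction to $C$ therefore identifies $H^0(Y,L-D)$ with $H^0(C,K_C)$, and $\mathcal B\cong\mathbb C^r$.

Since $r\ge1$, the system $|K_C|$ has no base points. So the base locus of $|L-D|$ is disjoint from $C$, and consists of null curves and finitely many points. It contains every null curve $E\not\subset D$, because $(L-D)\cdot E=-1$.

At a base point $p\in U$ we have $\psi(p)=\psi_0(p)\ne0$ for all $\psi\in\mathcal B$. At any other point of $U$, the condition $\psi(p)=0$ cuts out an affine hyperplane in $\mathcal B$. Thus the part of $\mathcal I$ over $U$ is an affine bundle over $U\cap Y^\circ$ with finitely many points removed.

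The rest of $\mathcal I$ is $(C\cap D)\times\mathcal B$. All curves of the family cross $D$ transversally there, so $\mathcal I$ is smooth. Adding these divisors kills exactly the loops around the non-null components of $D$. We conclude that
$$H_1(\mathcal I)=H_1(Y^\circ).\tag{2.7}$$

**Projection to $\mathcal B$.** We first show that non-reduced curves occur only in codimension at least two. A multiple component must be disjoint from $D$. By (G), there is none if the web has a semi-infinite 5-brane.

Otherwise write $L=kL_0$ with $L_0$ primitive and $L_0^2=2d>0$, so that $r=k^2d+1$. By (G), a non-reduced curve has the form $2C_1+C_2$ with $C_1\in|jL_0|$, $C_2\in|(k-2j)L_0|$ and $1\le j\le k/2$. Kawamata–Viehweg vanishing gives $h^0(jL_0-D)=j^2d+1$, and $jL_0|_D$ has at most one section. Hence $\dim|jL_0|\le j^2d+1$, and likewise for $C_2$. The codimension of such curves is therefore at least
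$$k^2d-j^2d-(k-2j)^2d-1=j(4k-5j)d-1\ge2 .$$

Let $\mathcal B'$ be the complement of this locus. It is simply connected and has $H^2=0$. Removing its preimage does not change $H_1(\mathcal I)$. The fibers of $\pi:\mathcal I\to\mathcal B$ are connected, so the Leray spectral sequence with coefficients $A=\mathbb Q/\mathbb Z$ gives
$$H^1(\mathcal I,A)=H^0(\mathcal B',R^1\pi_*A).$$

A reduced fiber $C_b$ has isolated singularities with connected Milnor fibers. Its group $H^1(C_b,A)$ thus embeds into that of a nearby smooth curve, as the annihilator of the cycles vanishing at $b$. A global section of $R^1\pi_*A$ is therefore determined by a class in $H^1(C,A)$, and this class annihilates $V$.

Conversely, a class annihilating $V$ is fixed by all local monodromies. These generate the monodromy group, since $\mathcal B'$ is simply connected. The class also extends uniquely over each singular fiber, so it defines a global section. Hence $H^1(\mathcal I,A)={\rm Hom}(H_1(C)/V,A)$. Together with (2.7) this proves (2.6), and with it (2.2).

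The argument also shows why (1.1) can fail. The curves on the Coulomb branch never meet a null curve. The group $H_1(U)$ includes screening by strings that end on a detachable 7-brane, but these strings become infinitely heavy when the 7-brane is moved away.

### 2.3 1-form symmetry from M-theory geometry

We now construct the symmetry in the dual threefold, as this is needed for the anomaly. It also gives an independent derivation of $\mathcal O$ for a large class of webs.

By a *phase* we mean a generic point of the extended Coulomb branch, with each 7-brane pulled into a face so that no 5-brane ends on it. Every junction is then trivalent and dual to a unimodular lattice triangle. Our webs are consistent in the sense of [7], and so admit a phase. We label each 5-brane segment by its dual grid vector $e$, directed from one adjacent face to the other.

Each 7-brane trails a cut to infinity. We drag the cuts so that they remain disjoint and avoid the junctions. Walking along the $i$-th cut towards the 7-brane, a vector $e$ on the left is identified with
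$$T_ie=e-\det(v_i,e)\,v_i\tag{2.8}$$
on the right. Conservation of the HW linking number says that
$$n_i=\sum_e\det(v_i,e).\tag{2.9}$$
The sum runs over the crossings of 5-branes with the cut, with $e$ directed along the walk.

We use the following properties of the smooth Calabi–Yau threefold $X$ of a phase [7,8].

1. $X$ contains a principal normal crossing divisor $\sum_uX_u$. Its components, double curves $C_e$ and triple points correspond to the faces $u$, the edges $e$ and the junctions. The compact components are rational surfaces and correspond to the bounded faces.
2. If $e',e,e''$ are consecutive grid vectors leaving $u$, then $e'+e''+(C_e^2)_{X_u}\,e=0$.
3. The complement $X_u^\circ$ of the double curves in $X_u$ is a torus fibration over the face, and the loop around $C_e$ is the fiber cycle $e$. Each 7-brane in the face gives one pinched fiber, with vanishing cycle $v_i$. This is the usual almost toric description of a log Calabi–Yau surface [19].

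If a face borders on itself, these statements refer to the normalization of $X_u$.

By [2,3], an element of $\mathcal O$ is a combination $Z=\sum_uz_uX_u$ with integral intersection with every compact curve. The coefficients are rational, are taken modulo integers, and vanish on unbounded faces. For an edge directed from $u$ to $u'$ we put $x_e=z_{u'}-z_u$. On each triangle $\sigma$ these differences define a covector $g_\sigma$ by $g_\sigma(e)=x_e$.

Since $\sum_uX_u$ is principal, we have $Z|_{X_u}=\sum_ex_eC_e$, summed over the edges leaving $u$. Choose $f$ with $\det(e,f)=1$. Property 2 then gives, for a finite edge,
$$Z\cdot C_e=g_{\sigma}(f)-g_{\sigma'}(f),\tag{2.10}$$
where $\sigma$ and $\sigma'$ are the triangles to the left and right of $e$, and $f$ is transported across any cuts. For a semi-infinite edge with its triangle on the left, we have $x_e=0$ and $Z\cdot C_e=g_\sigma(f)$.

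Let $g_0$ be a rational covector with $g_0(v_i)\in\mathbb Z$ for all $i$. By (2.8) it is invariant modulo integers under all monodromies. The conditions
$$x_e\equiv g_0(e)\pmod 1\tag{2.11}$$
are compatible around each junction and give no jump across semi-infinite edges. They therefore have a solution with $z_u=0$ on all unbounded faces, unique modulo integers.

By property 3, $g_0$ defines a character of $H_1(X_u^\circ)$. For a 2-cycle $\Sigma\subset X_u$, the combination $\sum_e(\Sigma\cdot C_e)\,e$ of loops bounds in $X_u^\circ$. Hence $Z\cdot\Sigma=\sum_e(\Sigma\cdot C_e)\,x_e$ is an integer. This embeds $\mathbb Z_{N_0}$ into $\mathcal O$. For a reduced web it produces the whole group (2.2).

Now suppose that all 7-branes lie in bounded faces, and let $Z$ be any element of $\mathcal O$. By (2.10), the $g_\sigma$ agree modulo integers along the web. A compact $X_u$ is simply connected, so $H_1(X_u^\circ)$ is generated by the loops $e$ with the relations just described. Moreover $H_2(X_u)$ is generated by curves. Integrality of $Z$ thus implies that the $x_e$ define a character of $H_1(X_u^\circ)$, which kills the vanishing cycles in that face.

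The $g_\sigma$ therefore combine into a single character of $\mathbb Z^2$ that kills all 7-brane charges. It also kills the semi-infinite legs, on which $x_e=0$. So $Z$ is of the form (2.11). For such webs the threefold gives $\mathcal O=\mathbb Z_{N_0}$ directly, and the conjecture of [5] holds.

### 2.4 Examples

**Example 1:** For $K\geq2$, consider the convex GTP with vertices
$$(0,-1),\quad(2,-1),\quad(K+1,0),\quad(K,1),\quad(0,0),$$
and a single white dot at $(1,-1)$. Two 5-branes end on one 7-brane of charge $(1,0)$. The other legs are $(K-1,1)$, $(-1,1)$, $(-K,-1)$ and $(0,-1)$. Filling in the white dot gives $SU(K+1)$ with two fundamentals, and $N_0=1$.

The Seiberg–Witten curve is
$$(t-\lambda)^2+(t-\lambda)P(t)\,w+t^Kw^2=0,\qquad \deg P=K .$$
Let $F$ be the class of a line of constant $t$, so that $L\cdot F=2$, and let $E$ be the exceptional curve of the 7-brane. The line $t=\lambda$ has class $F-E$ and is null. The corresponding HW move is $w=(t-\lambda)\tilde w$, and it gives
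$$1+P(t)\,\tilde w+t^K\tilde w^2=0 .$$
This is the curve of pure $SU(K)_0$, with legs $\pm(0,1)$ and $\pm(K,1)$. Hence
$$\mathcal O=\mathbb Z_K,$$
whereas (1.1) predicts the trivial group. The web obeys the s-rule and has a smooth connected curve. It describes the Higgsing of $SU(K+1)$ with two flavors to $SU(K)_0$, along which the 1-form symmetry is emergent.

**Example 2:** Take any reduced web, in a frame where $v_1=(0,1)$, and any divisor $N'$ of $N$. Add an unattached 7-brane of charge $(N',1)$ and pull it through the web. Its multiplicity becomes the width of the polygon, which is positive. We obtain a GTP for the same SCFT whose charges span a lattice of index $N'$. Thus (1.1) can return any subgroup of $\mathcal O$, and it is not an invariant of the theory.

**Example 3:** For $N\ge3$, consider the triangle with vertices $(0,1)$, $(0,-1)$, $(N,0)$ and a white dot at the origin. Its steps are
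$$2\times(0,-1),\qquad(N,1),\qquad(-N,1).\tag{2.12}$$
Pulling in the 7-brane removes the triangle with apex $(2,0)$, which is an interior point. The 7-brane lands in a bounded face, so $\mathcal O=\mathbb Z_N$. The theory has rank $N-2$. For $N=4$ the compact surfaces are $\mathbb P^2$ and $\mathbb F_6$, with a conic glued to the negative section.

## 3 't Hooft anomaly of the 1-form symmetry

Reducing the M-theory Chern–Simons terms gives a cubic anomaly for the background $B$ of the symmetry generated by $Z$. Up to an overall sign convention, its coefficient is [10]
$$\xi(Z)=\frac16Z^3+\frac1{12}\,c_2(X)\cdot Z\pmod1,\tag{3.1}$$
where the second term accounts for the gravitational coupling. We evaluate (3.1) for the element defined by (2.11), in an arbitrary phase. The strategy is to write it as a sum over junctions, and then to show that this sum reduces to boundary terms modulo integers.

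### 3.1 The anomaly as a sum over the web

Since $\sum_uX_u$ is principal, $X_u^2=-\sum_{u'\ne u}X_uX_{u'}$. Hence
$$Z^2=-\sum_ex_e^2\,C_e .$$

Let $T^{\log}$ be the bundle of vector fields tangent to the divisor $\sum_uX_u$. Its first Chern class vanishes, and the residue sequence gives $c_2(X)=c_2(T^{\log})+\sum_eC_e$. On a compact component, $T^{\log}$ is an extension of the logarithmic tangent bundle of $X_u$ by a trivial line bundle. So $c_2(T^{\log})\cdot X_u$ is the Euler number of $X_u^\circ$, which by property 3 is the number of 7-branes in the face.

Write $u(i)$ for the face containing the $i$-th 7-brane. We obtain
$$12\,\xi=\sum_{\text{7-branes}}z_{u(i)}+\sum_e(1-2x_e^2)\,Z\cdot C_e .$$

For each triangle let $e_1,e_2,e_3$ be its edges, oriented counterclockwise, and put $x_j=x_{e_j}$. Choose $f_j$ with $\det(e_j,f_j)=1$, in such a way that the choices at the two ends of a 5-brane are opposite after transport. Then (2.10) gives
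$$12\,\xi=\sum_{\text{7-branes}}z_{u(i)}+\sum_\sigma\sum_{j=1}^3(1-2x_j^2)\,g_\sigma(f_j).\tag{3.2}$$

### 3.2 Reduction to the external legs

Let $\phi:SL(2,\mathbb Z)\to\mathbb Z_{12}$ be the abelianization, normalized by
$$\phi\begin{pmatrix}1&1\\0&1\end{pmatrix}=1,\qquad\phi\begin{pmatrix}0&-1\\1&0\end{pmatrix}=-3 .$$
Its use in sums over lattice polygons is familiar from [20]. We write $\phi(e,f)$ for its value on the matrix with columns $e$ and $f$.

Given $e,f$ with $\det(e,f)=1$, and a number $x$ such that $y=x-g_0(e)$ is an integer, define
$$\Theta(e,f,x)=\big[1-2(x^2+xy+y^2)\big]g_0(f)-y\,\phi(e,f)+3y(y-1)\ \in\ \mathbb Q/12\mathbb Z .\tag{3.3}$$
All congruences in this subsection are modulo 12. Using $\phi(-1)=6$ and $2y^3\equiv2y$, one finds
$$\Theta(-e,-f,-x)\equiv-\Theta(e,f,x),\qquad\Theta(e,f+e,x)\equiv\Theta(e,f,x)+x-2x^3 .\tag{3.4}$$
In particular, if $g_0(v)$ is an integer, then $\theta(v)=\Theta(v,f,0)$ does not depend on $f$.

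**Junctions.** Consider a unimodular triangle, and a covector $g$ such that $h=g-g_0$ is integral. With $x_j=g(e_j)$, we claim that
$$\sum_j(1-2x_j^2)\,g(f_j)\equiv\sum_j\Theta(e_j,f_j,x_j).\tag{3.5}$$

To see this, consider the trilinear form $\tau(p,q,l)=\sum_jp(e_j)\,q(e_j)\,l(f_j)$ on covectors. It is totally symmetric, because $q(e_j)l(f_j)-l(e_j)q(f_j)$ is independent of $j$ and $\sum_jp(e_j)=0$. Therefore
$$\tau(g,g,g)-\tau(h,h,h)=\tau(g,g,g_0)+\tau(g,h,g_0)+\tau(h,h,g_0).$$
Since $y_j=h(e_j)$, this accounts for the first term of (3.3). It remains to show that
$$\sum_j(1-2y_j^2)\,h(f_j)\equiv\sum_j\big[-y_j\,\phi(e_j,f_j)+3y_j(y_j-1)\big].\tag{3.6}$$

Write $f_j=e_{j+1}+t_je_j$ and use $y_3=-y_1-y_2$. The left side of (3.6) is
$$-2(y_1^3+3y_1^2y_2-y_2^3)+\sum_jt_j(y_j-2y_j^3)\ \equiv\ -2y_1+2y_2+6y_1y_2-\sum_jt_jy_j .$$
The matrix taking $(e_j,e_{j+1})$ to $(e_{j+1},e_{j+2})$ has $\phi=-4$. So $\phi(e_j,f_j)=\phi(e_1,e_2)-4(j-1)+t_j$, and the right side of (3.6) is
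$$-8y_1-4y_2-\sum_jt_jy_j+6(y_1^2+y_1y_2+y_2^2).$$
The two expressions agree modulo 12, which proves (3.5).

**Cuts.** Let $T$ be the monodromy (2.8) of a 7-brane of charge $v$, with $g_0(v)\in\mathbb Z$. We claim that
$$\Theta(e,f,x)-\Theta(Te,Tf,x)\equiv\det(v,e)\,\theta(v)-x .\tag{3.7}$$

Let $M(e,x)$ be the difference of the two sides. By (3.4) it is odd and independent of $f$. Apply (3.5) to a triangle with covector $g$, and to its image under $T$ with covector $g\circ T^{-1}$. The left sides are equal, so $\sum_jM(e_j,x_j)\equiv0$. This means that
$$M(e+e',x+x')\equiv M(e,x)+M(e',x')\qquad\text{if }\det(e,e')=\pm1 .$$
Choose $w$ with $\det(v,w)=1$. By the Euclidean algorithm, every primitive vector is built from $\pm v$ and $\pm w$ by such sums. It thus suffices to check two cases.

- For $e=v$, take $f=w$. Then $Te=v$ and $Tf=w-v$. By (3.4) the left side of (3.7) is $x-2x^3$. This is congruent to $-x$, because $x$ is an integer here.
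- For $e=w$, apply (3.5) to the triangle with edges $(v,\,Tw,\,-w)$ and $(f_1,f_2,f_3)=(w,-v,v)$, taking $g(v)=0$ and $g(w)=x$. The result is $x\equiv\theta(v)+\Theta(Tw,-v,x)-\Theta(w,-v,x)$, which is (3.7).

**Summing over the web.** Insert (3.5) into (3.2). By the first relation in (3.4), the two ends of a finite 5-brane cancel, except for one term of the form (3.7) for each cut that it crosses. A semi-infinite 5-brane leaves the same crossing terms, together with $\theta(v_i)$ from its far end.

Now add up the crossing terms along the $i$-th cut. The determinants sum to $n_i$ by (2.9). The $x_e$ sum to $z_{u(i)}$, because the cut starts in an unbounded face. The cut thus contributes $n_i\theta(v_i)-z_{u(i)}$, and the last term cancels against the first sum in (3.2). We arrive at
$$\boxed{\ \xi\equiv\frac1{12}\sum_in_i\,\theta(v_i)\pmod 1,\ }\tag{3.8}$$
where, with $a=g_0(v)$ and $\det(v,w)=1$,
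$$\theta(v)=(1-2a^2)\,g_0(w)+a\,\phi(v,w)+3a(a+1).\tag{3.9}$$
All dependence on the phase has dropped out.

### 3.3 Closed form

Pass to the reduced form and choose a frame with $v_i=(Na_i,b_i)$, for instance one with $v_1=(0,1)$. The generator of $\mathbb Z_N$ is $g_0=(1/N,0)$. If $a\neq0$, then $g_0(w)=-\bar b/N$, where $b\bar b\equiv1$ modulo $N|a|$.

The character $\phi$ is the multiplier of the square of the Dedekind $\eta$-function. For $\gamma>0$ it is given by [21]
$$\phi\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}=\frac{\alpha+\delta}{\gamma}-12\,s(\delta,\gamma)-3 .$$
Here $s(\delta,\gamma)=\sum_{j=1}^{\gamma-1}((j/\gamma))((j\delta/\gamma))$, with $((t))=t-\lfloor t\rfloor-\frac12$. Dedekind sums enter the Todd classes of toric varieties in a related way [22].

For $a>0$, apply this to the matrix $(v,w)$ multiplied on the left by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Using $s(-\bar b,Na)=-s(b,Na)$, we get
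$$\phi(v,w)=12\,s(b,Na)-\frac{b+\bar b}{Na},$$
and therefore
$$\frac{\theta(v)}{12}=a\,s(b,Na)+\frac{(a^2-1)\bar b}{6N}+\frac{a^2}4+\left(\frac a4-\frac b{12N}\right).$$
For $a=0$ only the term in parentheses is present. The case $a<0$ follows because $\theta$ is odd. The term in parentheses is linear in $v$, so it cancels from (3.8) by charge conservation. This proves (1.3).

The other elements of $\mathbb Z_N$ follow from $\xi(mZ)=m\,\xi(Z)+\frac{m^3-m}{6}Z^3$. To find $Z^3$, apply (3.9) to both $g_0$ and $2g_0$, and use that $\sum n_ia_i^2\equiv\sum n_ia_i=0$ modulo 2. Together with (3.1) this gives
$$Z^3\equiv\frac1N\sum_in_ia_i^2\,\bar b_i,\qquad c_2\cdot Z\equiv-\frac1N\sum_in_i\,\bar b_i\pmod 1,\tag{3.10}$$
where $\bar b_i$ is now needed only modulo $N$.

The derivation applies equally to the subgroup $\mathbb Z_{N_0}$ of a web that is not reduced. The anomaly of this subgroup does not depend on the colors of the dots, as anomaly matching on the Higgs branch requires. We also see that dilating the polygon by an integer multiplies $\xi$ by that integer.

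### 3.4 Examples

**Example 1:** Pure $SU(K)_k$ with $|k|\le K$ has legs $(0,-1)$, $(K,1)$, $(k,1)$ and $(-K-k,-1)$, so that $N=\gcd(K,k)$. Using $s(1,m)=\frac{(m-1)(m-2)}{12m}$, a leg $(Na,1)$ contributes
$$\frac{(N^2+2)a^2}{12N}+\frac{a(a-1)}4$$
to (1.3). Summing over the legs gives
$$\xi\equiv-\frac{Kk\,(N+1)(N+2)}{6N^3}\equiv-\frac{k\,K(K-1)(K-2)}{6N^3}\pmod1 .$$
The last expression is the known anomaly [9,10], up to the sign convention for the generator.

**Example 2:** An isolated orbifold $\mathbb C^3/\mathbb Z_N$ has legs $(N,b)$, $(0,1)$ and $(-N,-b-1)$, with $b$ and $b+1$ coprime to $N$. Then
$$\xi=s(b,N)-s(b+1,N).$$
For $N=3$ and $b=1$ this is $\frac19$. Directly, the $E_0$ theory has $S=\mathbb P^2$ with $S^3=9$ and $c_2\cdot S=-6$, and its generator is $Z=-\frac13S$. So (3.1) gives $-\frac1{18}+\frac16=\frac19$. Any GTP obtained by dilating this triangle $m$ times, with any admissible coloring, has a $\mathbb Z_3$ symmetry with anomaly $m/9$.

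**Example 3:** For the family (2.12), the formula (1.3) gives
$$\xi=2\,s(1,N)=\frac{(N-1)(N-2)}{6N}.$$
We can check this for $N=4$, where the threefold is not toric. With $S_1=\mathbb P^2$ and $S_2=\mathbb F_6$, the intersection numbers are
$$S_1^3=9,\quad S_1^2S_2=-6,\quad S_1S_2^2=4,\quad S_2^3=8,\quad c_2\cdot S_1=-6,\quad c_2\cdot S_2=-4 .$$
The generator is $Z=\frac12S_1+\frac34S_2$. It has $Z^3=\frac92$ and $c_2\cdot Z=-6$, so (3.1) gives $\xi=\frac14$. This agrees with (1.3) and (3.10).
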